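\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\LOCAL}{$\mathsf{LOCAL}$}
\newcommand{\SLOCAL}{$\mathsf{SLOCAL}$}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{Local Distributed Sampling Is Harder than Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Yin proved that in the \LOCAL{} model, sampling from a self-reducible distribution costs at most $O(\log^2 n)$ times as many rounds as inference, the local form of counting. The usual lower bounds for distributed Gibbs sampling come from correlations at a distance. They apply to inference too, so they cannot tell whether any overhead is needed.

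We show that a polylogarithmic overhead is necessary, and we identify it for general finite alphabets:
\begin{itemize}
\item There are Gibbs distributions with pairwise constraints and a polynomial-size alphabet for which inference takes \emph{one round} under every conditioning, while sampling within total variation distance $1/2$ takes $\log^{1-o(1)}n$ rounds. This holds even if every node knows the whole instance.
\item Over arbitrary finite alphabets, the optimal overhead of reducing sampling to inference equals, up to a constant factor, the optimal overhead of simulating all sequential local (\SLOCAL) algorithms. One class of Gibbs distributions with one-round inference is complete for this task, and sampling from it takes at least $\log^{3/2-o(1)}n$ rounds.
\end{itemize}
The overhead is multiplicative. In particular, some Gibbs distributions on graphs of maximum degree three have strong spatial mixing with exponential decay and $O(\log n)$-round inference, but need $\log^{2-o(1)}n$ rounds to sample.
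\end{abstract}

\section{Introduction}

A joint distribution $\mu$, with one variable at each node of an $n$-node network, poses two basic tasks for a distributed algorithm.
\begin{itemize}
\item Sampling: The nodes output values whose joint law is close to $\mu$.
\item Inference (Counting): Some nodes are pinned to arbitrary feasible values, and every other node estimates its conditional marginal distribution.
\end{itemize}
In polynomial-time computation the two tasks are equivalent, by the theorem of Jerrum, Valiant and Vazirani~\cite{JVV}. Feng and Yin~\cite{FY} proved a counterpart for the \LOCAL{} model, in which the two directions have different costs. A $t$-round sampler gives $t$-round inference, whereas $t$-round inference gives a sampler with $O(t\log^2n)$ rounds. We study the questions raised by this asymmetry.

\vspace{6pt}
\noindent\textbf{Question 1:} \emph{Is local sampling really more expensive than local counting?}

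The output of a $T$-round algorithm is independent on sets at distance more than $2T$. This is the source of the lower bounds for Gibbs sampling of Feng, Sun and Yin~\cite{FSY} and of Guo, Jerrum and Liu~\cite{GJL}. Such bounds are sometimes tight, for example for colorings of trees~\cite{DSV}. But correlation at a distance also obstructs inference, so a separation needs another obstruction.

Other obstructions are known for distributions with short-range dependence when nothing is pinned. Examples are the finitely dependent colorings of Holroyd and Liggett~\cite{HL} and the outputs of constant-round quantum algorithms~\cite{LNR,GHZ}. Those results do not address inference, which must work under \emph{every} pinning. The difference is substantial: the distribution of~\cite{LNR} needs $\Omega(n)$ classical rounds, so by the theorem of Feng and Yin it has no fast inference. In another direction, Anari, Gao and Rubinstein~\cite{AGR} proved a lower bound for parallel sampling from an unknown distribution that is accessed through a counting oracle. In our lower bounds the distribution is known to all nodes.

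\vspace{6pt}
\noindent\textbf{Question 2:} \emph{What is the best reduction from sampling to counting?}

The reduction of~\cite{FY} samples the variables one by one. It parallelizes this process with the simulation of \SLOCAL{} algorithms due to Ghaffari, Kuhn and Maus~\cite{GKM}, which works for any greedy procedure. Sequential sampling is a very special greedy procedure, because its output law does not depend on the order of the nodes. One might therefore expect to parallelize it more cheaply.

\vspace{6pt}
\noindent\textbf{Question 3:} \emph{Does the rate of spatial mixing determine the complexity of sampling?}

For locally admissible Gibbs distributions, the rate of strong spatial mixing essentially determines the complexity of inference~\cite[Theorem~5.1]{FY}. Feng and Yin asked for a classification of the complexities of local sampling and counting, and whether they form a hierarchy. (Their question on Las Vegas samplers was answered by Fu, Jiang and Yin~\cite{FJY}.) A classification must first decide whether the same rate governs sampling.

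\subsection{Our results}

All hard distributions below are uniform over the solutions of a constraint satisfaction problem with one constraint on each edge.

\paragraph{Main results:}
\begin{itemize}
\item Sampling is harder than counting, in exactly the model of~\cite{FY} (Theorem~\ref{thm:sep}). There are locally admissible, local Gibbs distributions with alphabet size $\poly(n)$ for which inference with multiplicative error $n^{-8}$ takes one round, while sampling with error $1/2$ takes
\[
\Omega\left(\frac{\log n}{(\log\log n)^3}\right)\text{ rounds.}
\]
\item Over arbitrary finite alphabets, the generic simulation is the optimal reduction (Theorem~\ref{thm:complete}). There is a class of Gibbs distributions with one-round inference such that any $T$-round sampler for it yields a simulation of \emph{every} \SLOCAL{} algorithm with overhead $O(T)$. On each graph, the locality needed to sample from this class is, within a factor of two, the least diameter of an ordering of the graph (Proposition~\ref{prop:order}).
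\end{itemize}

\paragraph{Consequences in the \LOCAL{} model:}
\begin{itemize}
\item For every $\alpha\in(0,1]$ there is a class with polynomial alphabets, one-round inference and sampling complexity $\log^{\alpha-o(1)}n$ (Corollary~\ref{cor:hier}). So sampling has a dense hierarchy that spatial mixing does not detect.
\item On graphs of maximum degree three, $O(t)$-round inference is compatible with a lower bound of $t\log^{1-o(1)}n$ for sampling (Corollary~\ref{cor:pad}).
\item Over arbitrary finite alphabets, the overhead is $\Omega(\log^{3/2}n/(\log\log n)^3)$ (Corollary~\ref{cor:32}).
\end{itemize}

These bounds do not determine the exponent of the overhead. Together with~\cite{FY}, they place it in $[1,2]$ for polynomial alphabets and in $[3/2,2]$ for arbitrary finite alphabets. The complete class uses values of polynomial \emph{bit length}. The \LOCAL{} model permits this, but it is outside the convention $|\Sigma|\le\poly(n)$ of~\cite{FY}.

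\paragraph{Techniques:}
We put a sparse random relation on each edge. The alphabet is large enough that a node has almost the same number of choices whatever its neighbors do, which makes inference easy. But a sparse random relation contains no large product set. The use of this property is familiar from communication complexity and from the study of common information~\cite{Muchnik}. Here it prevents two adjacent nodes from each depending on randomness that the other ignores. Our \emph{comparison lemma} (Lemma~\ref{lem:compare}) makes this precise for arbitrary samplers. It forces a sampler to orient every edge, even though the distribution prefers no orientation. For polynomial alphabets we combine the lemma with an entropy inequality of Cs\'oka, Harangi and Vir\'ag~\cite{CHV}.

\subsection{Organization of the paper}
Section~\ref{sec:model} fixes the definitions. Section~\ref{sec:generic} constructs the distributions and proves the comparison lemma. The two main results are proved in Sections~\ref{sec:sep} and~\ref{sec:complete}, which can be read independently.

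\section{Models and Definitions}\label{sec:model}

\paragraph{Notation for Graphs:}
For a graph $G=(V,E)$, we write $B_r(v)$ for the set of nodes within distance $r$ of $v$. The graph $G^r$ joins distinct nodes at distance at most $r$. Given a linear ordering of $V$, a path is \emph{increasing} if its nodes appear in increasing order. Following~\cite{GKM}, the \emph{diameter of the ordering} is the largest distance in $G$ between the two ends of an increasing path. Let $D(G)$ be the least diameter of an ordering of $G$. The function $\log$ and all entropies are to base two.

\paragraph{Notation for Joint Distributions:}
Let $\mu$ be a distribution on $\Sigma^V$, with $\Sigma$ finite. A \emph{pinning} $\tau\in\Sigma^\Lambda$, where $\Lambda\subseteq V$, is \emph{feasible} if it has positive probability. Then $\mu^\tau_S$ denotes the conditional marginal on $S\subseteq V$. We say that $\mu$ has \emph{strong spatial mixing with rate $\delta_n(\cdot)$} if $d_{\mathrm{TV}}(\mu_v^\sigma,\mu_v^\tau)\le\delta_n(r)$ whenever $\sigma,\tau\in\Sigma^\Lambda$ are feasible and differ only at distance at least $r$ from $v$. As in~\cite{FY}, \emph{exponential decay} means $\delta_n(r)\le\poly(n)\alpha^r$ for a constant $\alpha<1$.

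\paragraph{Joint Distributions Defined by Pairwise Constraints:}
A \emph{constraint system} on $G$ assigns a relation $R_{uv}\subseteq\Sigma\times\Sigma$ to each edge $uv$, with $R_{vu}$ the transpose of $R_{uv}$. A \emph{solution} is an $x\in\Sigma^V$ with $(x_u,x_v)\in R_{uv}$ on all edges. The uniform distribution on solutions is a local Gibbs distribution in the sense of~\cite{FY}. It is \emph{locally admissible} if every pinning that satisfies the constraints inside its domain is feasible.

\paragraph{The \LOCAL{} and \SLOCAL{} Models:}
Each node has a unique ID, a polynomial upper bound on $n$, a local input and private random bits. For a constraint system, the input includes the incident relations. In a $T$-round \LOCAL{} algorithm, the output of $v$ is an arbitrary function of these data and of the topology within $B_T(v)$. An \SLOCAL{} algorithm with locality $r$ visits the nodes in an arbitrary given order. At node $v$ it reads the current states in $B_r(v)$ and then sets the state and output of $v$.

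\paragraph{Distributed Sampling and Counting:}
In \emph{inference}, the nodes of $\Lambda$ receive their values under an arbitrary feasible pinning $\tau$, and every node $v$ outputs an estimate of $\mu_v^\tau$. Errors are in total variation distance unless stated otherwise. \emph{Multiplicative error} $\delta$ means that every probability is estimated within a factor $\e^{\pm\delta}$. Inference algorithms may be assumed deterministic~\cite[Proposition~3.3]{FY}.

In \emph{sampling}, the definitions of~\cite{FY} let nodes report failure, with $O(1/n)$ reports in expectation. Conditioned on no report, the output must have the target law (\emph{exact sampling}) or be close to it. Our lower bounds use only the empty pinning, and they hold in the following more permissive model.

\begin{definition}[local samplers]
A \emph{$T$-local sampler} on $G$ consists of independent random \emph{seeds} $\omega=(\omega_z)_{z\in V}$ and outputs $X_v\in\Sigma$, where $X_v$ is a measurable function of the seeds in $B_T(v)$. These functions may depend on the entire instance. The \emph{error} of the sampler is the total variation distance between the law of $X=(X_v)_{v\in V}$ and $\mu$.
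\end{definition}

For large $n$, a $T$-round algorithm that samples exactly, or within error $1/3$, in the sense of~\cite{FY} gives a $T$-local sampler with error at most $1/2$. Indeed, we can let failed nodes output a default value. We write $\omega_S$ for the seeds in $S$, and $\omega_{-S}$ for the other seeds.

\section{Generic Constraints}\label{sec:generic}

In this section we construct the hard distributions and derive a property shared by all their samplers. Fix integers $n\ge3$, $1\le\Delta\le n$ and $\beta\ge2$, and set
\begin{equation}\label{eq:param}
p=2^{-8\beta},\qquad m=16\beta\Delta+30\lceil\log n\rceil,\qquad q=|\Sigma|=2^m,\qquad \epsilon=n^{-10}.
\end{equation}
Let $G$ be a graph with at most $n$ nodes and maximum degree at most $\Delta$. We regard each relation as a bipartite graph on two disjoint copies of $\Sigma$.

\begin{definition}[generic systems]
A constraint system on $G$ is \emph{generic} if the following hold.
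\begin{itemize}
\item[(G1)] For every node $v$, every set $U$ of its neighbors and every $x\in\Sigma^U$, the number of $y\in\Sigma$ with $(x_u,y)\in R_{uv}$ for all $u\in U$ is within a factor $\e^{\pm\epsilon}$ of $qp^{|U|}$.
\item[(G2)] In every $R_{uv}$, each set of $s\le2^{4\beta}$ vertices spans at most $2ms$ edges.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
There is a generic system on $G$.
\end{lemma}
\begin{proof}
Put each pair into each relation independently with probability $p$.

The count in (G1) is binomial with mean at least $qp^\Delta\ge n^{15}\sqrt q$. Since $q\ge n^{30}$, we have $\epsilon^2qp^\Delta\ge q^{1/3}$. By the Chernoff bound, the count is outside $1\pm\epsilon/2$ times its mean with probability at most $2\exp(-q^{1/3}/12)$. There are at most $n(q+1)^\Delta\le(2q)^{n+1}$ choices of $(v,U,x)$. As $n\le q^{1/30}$ and $m\ge92$, condition (G1) fails with probability less than $1/2$.

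A fixed set of $s\le2^{4\beta}$ vertices spans at most $s^2p/4\le1/4$ edges in expectation. It therefore spans at least $2ms$ edges with probability at most $2^{-2ms}$. Each relation has at most $2^{(m+1)s}$ such sets. So (G2) fails with probability at most $n^2\sum_{s\ge1}2^{-(m-1)s}<1/2$.
\end{proof}

For the rest of the section, $\mu$ is the uniform distribution on the solutions of a generic system.

\subsection{Inference in One Round}

\begin{proposition}\label{prop:easy}
The distribution $\mu$ has the following properties.
\begin{enumerate}
\item It is locally admissible, and inference with multiplicative error $2n\epsilon\le n^{-8}$ takes one round.
\item It has strong spatial mixing with rate $\delta_n(r)=n^{-8\lfloor r/2\rfloor}$.
\item Given an ordering of diameter $D$, there is a $D$-local sampler with error at most $n^{-8}$, and exact sampling takes at most $D+1$ rounds.
\end{enumerate}
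\end{proposition}
\begin{proof}
Let $\tau\in\Sigma^\Lambda$ satisfy the constraints inside $\Lambda$. Assign the other nodes one at a time and apply (G1). The number of solutions that extend $\tau$ is within a factor $\e^{\pm n\epsilon}$ of
\[
q^{|V\setminus\Lambda|}\,p^{|\{uv\in E\,:\,\{u,v\}\not\subseteq\Lambda\}|}.
\]
This is positive, so $\mu$ is locally admissible. The displayed number depends only on $\Lambda$. Applying the estimate to $\Lambda\cup S$, where $S\subseteq V\setminus\Lambda$, we obtain:
\begin{itemize}
\item[($\star$)] The marginal $\mu_S^\tau$ is within a factor $\e^{\pm2n\epsilon}$ of the uniform distribution on those assignments to $S$ that, together with $\tau$, satisfy the constraints inside $\Lambda\cup S$.
\end{itemize}
So an unpinned node can output the uniform distribution on the values compatible with its pinned neighbors. This proves part~1.

For part~2, use induction on $r$, the cases $r\le1$ being trivial. Let $\sigma,\tau\in\Sigma^\Lambda$ differ exactly on $C$, and let $v$ be an unpinned node with $\dist(v,C)\ge r\ge2$. Let $S$ be the set of unpinned nodes at distance exactly two from $C$. The uniform distribution in ($\star$) is the same for $\sigma$ and $\tau$. Hence $\mu_S^\sigma$ and $\mu_S^\tau$ can be coupled to differ with probability at most $2n\epsilon\le n^{-8}$. Once $S$ is pinned, conditional independence lets us drop all pins within distance one of $C$ without changing the marginal at $v$. The remaining pinnings agree if the coupling succeeds. Otherwise they differ only in $S$, at distance at least $r-2$ from $v$. This completes the induction.

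For part~3, visit the nodes in the given order. Let $v$ choose uniformly among the $c_v$ values compatible with its $d_v$ earlier neighbors. Its value depends only on nodes with an increasing path to $v$, so this sampler is $D$-local. For exactness we add a rejection step, as in~\cite{JVV,FY}. Let $v$ accept with probability $\e^{-\epsilon}c_v/(qp^{d_v})\in[\e^{-2\epsilon},1]$, and report failure otherwise. Every solution is then produced and accepted with the same probability. The expected number of failures is at most $2n\epsilon$, which also bounds the error of the sampler without rejection.
\end{proof}

By~\cite[Theorem~5.1]{FY}, a locally admissible, local Gibbs distribution has inference with error $\delta$ in $\min\{r:\delta_n(r)\le\delta\}+O(1)$ rounds. Thus for every $\delta>0$, inference for $\mu$ takes $O(1+\log(1/\delta)/\log n)$ rounds.

\subsection{The Comparison Lemma}

Fix a $T$-local sampler $X$. We measure how strongly an output depends on a set of seeds.

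\begin{definition}[sensitivity]
For $v\in V$ and $S\subseteq V$, the \emph{sensitivity} of $v$ to $S$ is the random variable
\[
s_v(S)\triangleq-\log\Pr_{\omega'}\left[X_v(\omega')=X_v(\omega)\right],
\]
where $\omega'$ is obtained from $\omega$ by resampling the seeds in $S$.
\end{definition}

Thus $2^{-s_v(S)}$ is the conditional probability, given $\omega_{-S}$, of the value that $X_v$ actually takes. The sensitivity depends only on $S\cap B_T(v)$ and on the seeds in $B_T(v)$. It is zero if $S$ misses this ball. If $s_v(S)\le a$, then $X_v$ belongs to the list
\begin{equation}\label{eq:list}
\left\{x\in\Sigma:\Pr[X_v=x\mid\omega_{-S}]\ge2^{-a}\right\},
\end{equation}
which has at most $2^a$ elements and is determined by $\omega_{-S}$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item If the sampler has error $\delta$, then with probability at least $1-\delta-n^{-3}$ the output is a solution and $s_v(V)>\beta$ for all $v$.
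\item For all $v$, all $S,S'\subseteq V$ and all $\gamma>0$,
\[
\Pr\left[s_v(S\cup S')>s_v(S)+s_v(S')+\gamma\right]\le2^{-\gamma}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $S=V$ and $a=\beta$, the list~\eqref{eq:list} is deterministic. By ($\star$), each value has marginal probability at most $2/q$ under $\mu$. So with probability at least $1-2n2^\beta/q\ge1-n^{-3}$, a sample from $\mu$ is a solution that avoids the list at every node. This gives part~1.

For part~2, condition on the seeds outside $S\cup S'$. Put
\[
P(x)=\Pr[X_v=x],\quad P_1(x)=\Pr[X_v=x\mid\omega_{S'\setminus S}],\quad P_2(x)=\Pr[X_v=x\mid\omega_{S\setminus S'}].
\]
For each fixed $x$, the variables $P_1(x)$ and $P_2(x)$ are independent and have mean $P(x)$. Therefore
\[
\E\left[2^{s_v(S\cup S')-s_v(S)-s_v(S')}\right]
=\E\left[\frac{P_1(X_v)P_2(X_v)}{P(X_v)}\right]
\le\sum_{x:P(x)>0}\frac{\E[P_1(x)P_2(x)]}{P(x)}=1.
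\]
Markov's inequality finishes the proof.
\end{proof}

The next lemma is the main tool. It says that across an edge $uv$, we cannot have both that $u$ is much more sensitive than $v$ to one set and that $v$ is much more sensitive than $u$ to another, as long as the two smaller sensitivities are at most $\beta$.

\begin{lemma}[comparison lemma]\label{lem:compare}
Fix an edge $uv$, sets $S,S'\subseteq V$ and $0<\gamma\le\beta$. There is a map $\Gamma$, determined by $\omega_{-(S\cup S')}$, that assigns to each vertex of $R_{uv}$ a set of at most $4m$ of its neighbors, and has the following property. Outside an event of probability at most $12m2^{-\gamma}$, if
\[
(X_u,X_v)\in R_{uv},\qquad s_v(S)\le\beta,\qquad s_u(S')\le\beta,
\]
then at least one of the following holds:
\begin{itemize}
\item[(i)] $X_v\in\Gamma(X_u)$ and $s_v(S')\le s_u(S')+\gamma$;
\item[(ii)] $X_u\in\Gamma(X_v)$ and $s_u(S)\le s_v(S)+\gamma$.
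\end{itemize}
\end{lemma}
\begin{proof}
Condition on $\omega_{-(S\cup S')}$. Let $L$ be the list~\eqref{eq:list} for $u$ and $S'$, and let $L'$ be the list for $v$ and $S$, both with $a=\beta$. They lie on opposite sides of $R_{uv}$. The first is a function of $\omega_{S\setminus S'}$ and the second of $\omega_{S'\setminus S}$, so they are independent. Under the hypothesis of the lemma, $(X_u,X_v)$ is an edge of $R_{uv}$ between $L$ and $L'$.

We first construct $\Gamma$. For a vertex $x$ of $R_{uv}$, put $\alpha(x)=\Pr[x\in L\cup L']$. Call $x$ \emph{heavy} if $\alpha(x)>2^{-2\beta}$, and \emph{light} otherwise. The values of $\alpha$ on each side sum to at most $2^\beta$. So the number $h$ of heavy vertices is at most $2^{3\beta+1}$.

Let $H$ initially be the set of heavy vertices. While some vertex outside $H$ has more than $4m$ neighbors in $H$, add it to $H$. If $h=0$, nothing is added. Otherwise fewer than $h$ vertices are added. Indeed, after $h$ additions we would have $2h\le2^{4\beta}$ vertices spanning more than $4mh$ edges, contrary to (G2). Hence the final set $H$ has at most $2^{4\beta}$ vertices.

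By (G2), every nonempty subgraph within $H$ has a vertex of degree at most $4m$. Removing such vertices one by one, we orient the edges inside $H$ with out-degrees at most $4m$. Orient each edge with exactly one end in $H$ towards that end. All out-degrees are still at most $4m$. Let $\Gamma(x)$ be the set of out-neighbors of $x$.

Every edge left unoriented has two light ends. By independence, the expected number of such edges between $L$ and $L'$ is at most
\begin{equation}\label{eq:light}
\sum_{(x,y)\in R_{uv}:\ x,y\text{ light}}\alpha(x)\alpha(y).
\end{equation}
On the light vertices of either side, the vector $2^{2\beta}\alpha$ has entries in $[0,1]$ with sum at most the integer $2^{3\beta}$. It is thus a convex combination of indicator vectors of sets of size at most $2^{3\beta}$. By bilinearity and (G2), the sum~\eqref{eq:light} is at most
\[
2^{-4\beta}\cdot2m\cdot2^{3\beta+1}=4m2^{-\beta}.
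\]
Outside an event of at most this probability, the hypothesis of the lemma implies that $X_v\in\Gamma(X_u)$ or $X_u\in\Gamma(X_v)$.

It remains to compare the sensitivities. Condition further on $\omega_{-S'}$, and let $P_u,P_v$ be the conditional laws of $X_u,X_v$. The inequality $s_v(S')>s_u(S')+\gamma$ says that $P_v(X_v)<2^{-\gamma}P_u(X_u)$. A pair $(x,y)$ has probability at most $P_v(y)$, so
\[
\Pr\left[X_v\in\Gamma(X_u)\text{ and }s_v(S')>s_u(S')+\gamma\right]
\le\sum_x\sum_{y\in\Gamma(x)}2^{-\gamma}P_u(x)\le4m2^{-\gamma}.
\]
The symmetric bound holds for (ii). The three exceptional probabilities sum to at most $12m2^{-\gamma}$.
\end{proof}

\section{Separating Sampling from Inference}\label{sec:sep}

In this section the alphabet has polynomial size, and $n$ is sufficiently large. Put $\lambda=\lceil\log\log n\rceil$.

\begin{theorem}\label{thm:sep}
There is a constant $c>0$ with the following property. For every integer $\Delta$ with $100\le\Delta\le\log n/\log\log n$, there is a locally admissible, local Gibbs distribution with alphabet size $\poly(n)$, on an $n$-node graph of maximum degree at most $\Delta$, such that:
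\begin{enumerate}
\item inference with multiplicative error $n^{-8}$ takes one round, and strong spatial mixing holds with rate $n^{-8\lfloor r/2\rfloor}$;
\item every $T$-local sampler with error at most $1/2$ satisfies $T+1>c\Delta/\lambda^2$.
\end{enumerate}
For $\Delta=\lfloor\log n/\log\log n\rfloor$, the lower bound is $T=\Omega(\log n/(\log\log n)^3)$.
\end{theorem}

The proof gives each node a \emph{scale}: the density of resampled seeds at which its output becomes unpredictable. A $T$-local sampler has only $O((T+1)\log\Delta)$ scales. On a random graph of degree about $\Delta$, a small $T$ then forces many edges between nodes of equal scale. The comparison lemma makes the ends of many such edges share information. On a graph of large girth, this exceeds what the entropies of the nodes allow.

\subsection{Two Lemmas on Graphs of Large Girth}

For $U,W\subseteq V$, let $e(U,W)$ be the number of pairs $(u,w)\in U\times W$ with $uw\in E$. The first lemma follows from the usual deletion argument of Erd\H{o}s.

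\begin{lemma}\label{lem:graph}
For $100\le\Delta\le\log n$, there is an $n$-node graph with maximum degree at most $\Delta$ and girth greater than $(\log n)/(4\lambda)$ such that, for all $U,W\subseteq V$,
\begin{equation}\label{eq:mix}
e(U,W)\ge\frac{\Delta|U||W|}{40n}-13\lambda(|U|+|W|)-\frac n\Delta.
\end{equation}
\end{lemma}
\begin{proof}
Include each edge independently with probability $\rho=\Delta/(10n)$. Delete all edges at nodes of degree greater than $\Delta$, and one edge from each cycle of length at most $(\log n)/(4\lambda)$. The expected number of deleted edges is at most
\[
\frac{n\Delta}{10}\left(\frac{\e}{10}\right)^\Delta+n^{1/4}\le\frac{n}{8\Delta}.
\]
So with probability at least $3/4$, the deletions reduce every $e(U,W)$ by at most $n/\Delta$.

Let $s=\max\{|U|,|W|\}$. If $s<n/\Delta$, the right side of~\eqref{eq:mix} is negative. Otherwise, before the deletions, $e(U,W)$ is at least a binomial variable with mean $a\ge\rho(|U||W|-s)/2$. By the Chernoff bound, for any $b>0$ this variable is less than $a/2-b$ with probability at most $\e^{-b/4}$. Take $b=12s\ln(\e\Delta)\le12\lambda s$. There are at most $(\e n/s)^{2s}\le(\e\Delta)^{2s}$ pairs $(U,W)$ with a given $s$. The total failure probability is thus at most $\sum_{s\ge1}(\e\Delta)^{-s}<1/2$. Finally, $a/2-b\ge\rho|U||W|/4-13\lambda s$.
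\end{proof}

The second lemma is a conditional form of the edge--vertex entropy inequality. The proof is that of Cs\'oka, Harangi and Vir\'ag~\cite{CHV}.

\begin{lemma}\label{lem:entropy}
Let $G$ have girth greater than $2T+1$, and let each $Z_v$ be a finite-valued function of the seeds in $B_T(v)$. For every $S\subseteq V$,
\[
\sum_{uv\in E}I(Z_u;Z_v\mid\omega_{-S})\le\sum_{v\in V}H(Z_v\mid\omega_{-S}).
\]
\end{lemma}
\begin{proof}
List $S$ as $z_1,z_2,\ldots$, and put $a_v(i)=I(Z_v;\omega_{z_i}\mid\omega_{-S},\omega_{z_1},\ldots,\omega_{z_{i-1}})$. The chain rule gives
\[
H(Z_v\mid\omega_{-S})=\sum_ia_v(i),\qquad H(Z_u,Z_v\mid\omega_{-S})\ge\sum_i\max\{a_u(i),a_v(i)\}.
\]
Hence $I(Z_u;Z_v\mid\omega_{-S})\le\sum_i\min\{a_u(i),a_v(i)\}$. For fixed $i$, we have $a_v(i)=0$ outside $B_T(z_i)$, and this ball induces a tree. Charging each edge of the tree to its end farther from $z_i$ gives $\sum_{uv\in E}\min\{a_u(i),a_v(i)\}\le\sum_va_v(i)$. Now sum over $i$.
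\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Set $\theta=10\lambda$ and $\beta=3\theta$. Take a generic system on the graph of Lemma~\ref{lem:graph}. By~\eqref{eq:param} we have $m=O(\log n)$, so the alphabet has polynomial size. Part~1 follows from Proposition~\ref{prop:easy}.

Suppose for contradiction that a $T$-local sampler has error at most $1/2$ and that $T+1\le c\Delta/\lambda^2$, where $c=10^{-9}$. Then the girth exceeds $2T+1$, and every ball of radius $T$ has at most $M\triangleq\Delta^{T+1}=n^{o(1)}$ nodes. Put
\begin{equation}\label{eq:J}
J\triangleq\lceil2\log(4M)\rceil\le7\lambda(T+1)\le7c\Delta/\lambda.
\end{equation}
In particular $J\le\Delta\le\log n$. Note also that $2^{-\theta}\le(\log n)^{-10}$.

For $0\le j\le J$, let $\nu_j$ be the law of a random set that contains each node independently with probability $1-\exp(-2^j/(4M))$. The union of two independent samples from $\nu_{j-1}$ has law $\nu_j$. For fixed seeds $\omega$, the \emph{scale} $j_v$ of a node $v$ is the least $j\in\{1,\ldots,J\}$ such that
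\begin{equation}\label{eq:scale}
\Pr_{S\sim\nu_j}[s_v(S)>\theta]\ge\frac12\qquad\text{and}\qquad\Pr_{S\sim\nu_j}[s_v(S)\le3\theta]\ge\frac18.
\end{equation}
If there is no such $j$, set $j_v=\infty$. The scale $j_v$ is a function of the seeds in $B_T(v)$.

\begin{claim}\label{claim:scale}
With probability at least $1/3$, the output is a solution and at least $n/2$ nodes have finite scale.
\end{claim}

For $1\le j\le J$, draw $S_j,S_j'\sim\nu_j$, independently of each other and of $\omega$. Define
\begin{align*}
U_j&=\{u: j_u=j,\ s_u(S_j)>\theta,\ s_u(S_j')\le3\theta\},\\
W_j&=\{v: j_v=j,\ s_v(S_j')>\theta,\ s_v(S_j)\le3\theta\}.
\end{align*}
Let $Q$ be the number of triples $(j,u,v)$ with $u\in U_j$, $v\in W_j$, $uv\in E$ and $(X_u,X_v)\in R_{uv}$.

\begin{claim}\label{claim:lower}
$\displaystyle\E[Q]\ge\frac{\Delta n}{3\cdot10^5J}-9\lambda n$.
\end{claim}

\begin{claim}\label{claim:upper}
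$\E[Q]\le210\lambda n$.
\end{claim}

The last two claims give $J\ge\Delta/(7\cdot10^7\lambda)$. This contradicts~\eqref{eq:J} and proves the theorem.

\subsubsection*{Proofs of the three claims}

\begin{proof}[Proof of Claim~\ref{claim:scale}]
Fix $v$. Apply part~2 of Lemma~\ref{lem:basic} with $\gamma=\theta$, followed by Markov's inequality. Outside a set of seeds of probability at most $8J2^{-\theta}$, every $1\le j\le J$ satisfies
\begin{equation}\label{eq:subadd}
\Pr_{S,S'\sim\nu_{j-1}}\left[s_v(S\cup S')>s_v(S)+s_v(S')+\theta\right]\le\frac18.
\end{equation}
Suppose that this holds and that $s_v(V)>\theta$. We show that $j_v$ is finite.

A sample from $\nu_0$ meets $B_T(v)$ with probability at most $1/4$. A sample from $\nu_J$ contains $B_T(v)$ with probability at least $1-M\e^{-4M}\ge3/4$. So the first condition of~\eqref{eq:scale} fails at $0$ and holds at $J$. Let $j\ge1$ be the first index at which it holds. For independent $S,S'\sim\nu_{j-1}$, both $s_v(S)$ and $s_v(S')$ are at most $\theta$ with probability at least $1/4$. By~\eqref{eq:subadd}, the second condition of~\eqref{eq:scale} holds at $j$ as well.

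Thus the expected number of nodes with $s_v(V)>\theta$ and $j_v=\infty$ is at most $8J2^{-\theta}n=o(n)$. The claim follows from Markov's inequality and part~1 of Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:lower}]
Fix $\omega$ in the event of Claim~\ref{claim:scale}. By the Cauchy--Schwarz inequality, at least $n^2/(4J)$ ordered pairs of nodes have the same finite scale. At most $nM^2$ ordered pairs are within distance $2T$. So at least $n^2/(8J)$ pairs $(u,v)$ have a common finite scale $j$ and disjoint balls of radius $T$.

For such a pair, the events $u\in U_j$ and $v\in W_j$ depend on the restrictions of $S_j,S'_j$ to disjoint balls, so they are independent. By~\eqref{eq:scale}, each has probability at least $1/16$. Hence
\[
\E\Big[\sum_j|U_j||W_j|\ \Big|\ \omega\Big]\ge\frac{n^2}{2048J}.
\]
The output is a solution, so $Q=\sum_je(U_j,W_j)$. Also $\sum_j(|U_j|+|W_j|)\le2n$ and $J\le\Delta$. Now~\eqref{eq:mix} gives $\E[Q\mid\omega]\ge\Delta n/(10^5J)-27\lambda n$. The claim follows because $Q\ge0$ always.
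\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:upper}]
Fix $j$, and fix the sets $S=S_j$ and $S'=S'_j$. For $A\in\{S,S'\}$ define
\[
Z_w^A=\begin{cases}X_w&\text{if }j_w=j\text{ and }s_w(A)\le4\theta,\\ \bot&\text{otherwise.}\end{cases}
\]
This is a function of the seeds in $B_T(w)$. Let $\pi=\Pr[Z_w^A\ne\bot]\le\Pr[j_w=j]$. The indicator of $Z_w^A\ne\bot$ has entropy at most
\[
\pi\log(\e/\pi)\le\pi\log(\e J)+1/J\le\theta\pi+1/J.
\]
Given $\omega_{-A}$, the variable $Z_w^A$ has at most $2^{4\theta}$ possible values other than $\bot$, by~\eqref{eq:list}. Therefore
\begin{equation}\label{eq:H}
H(Z_w^A\mid\omega_{-A})\le5\theta\Pr[j_w=j]+1/J.
\end{equation}

Let $u,v$ be adjacent, and write $I^A_{uv}=I(Z_u^A;Z_v^A\mid\omega_{-A})$. Apply Lemma~\ref{lem:compare} with $\gamma=\theta$. Its hypothesis holds whenever $(j,u,v)$ is counted in $Q$. Suppose that the triple is counted and that alternative~(i) holds. Then $s_u(S')\le3\theta$ and $\theta<s_v(S')\le4\theta$. So $(Z_u^{S'},Z_v^{S'})$ equals $(X_u,X_v)$ and lies in the set
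\[
\mathcal E=\left\{(x,y)\in\Sigma^2: y\in\Gamma(x),\ \Pr[X_v=y\mid\omega_{-S'}]<2^{-\theta}\right\},
\]
which is determined by $\omega_{-S'}$.

Given $\omega_{-S'}$, let $P$ be the joint law of $(Z_u^{S'},Z_v^{S'})$, and let $P^\times$ be the product of its marginals. Since $|\Gamma(x)|\le4m$, we have $P^\times(\mathcal E)\le4m2^{-\theta}$. The variational inequality $D_{\mathrm{KL}}(P\|P^\times)\ge\E_P[g]-\log\E_{P^\times}[2^g]$, with $g$ the indicator of $\mathcal E$, gives
\[
P(\mathcal E)\le D_{\mathrm{KL}}(P\|P^\times)+\log(1+4m2^{-\theta})\le D_{\mathrm{KL}}(P\|P^\times)+6m2^{-\theta}.
\]
The average of this divergence over $\omega_{-S'}$ is $I^{S'}_{uv}$. Alternative~(ii) is symmetric, with $S$ in place of $S'$. Adding the exceptional event of Lemma~\ref{lem:compare}, we obtain
\[
\Pr[(j,u,v)\text{ is counted in }Q]\le I^S_{uv}+I^{S'}_{uv}+24m2^{-\theta}.
\]
Sum this over ordered adjacent pairs. By Lemma~\ref{lem:entropy} and~\eqref{eq:H}, the sum is at most
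\[
4\sum_{w\in V}\left(5\theta\Pr[j_w=j]+1/J\right)+24n\Delta m2^{-\theta},
\]
whatever the sets $S,S'$ are. Finally, sum over $j$ and use $J\Delta m2^{-\theta}=o(1)$. This gives
\[
\E[Q]\le(20\theta+4+o(1))n\le210\lambda n.\qedhere
\]
\end{proof}

\subsection{A Hierarchy and a Multiplicative Separation}

\begin{corollary}\label{cor:hier}
For every $\alpha\in(0,1]$, there is a class of locally admissible, local Gibbs distributions with polynomial alphabets and one-round inference (with multiplicative error $n^{-8}$) for which exact sampling and sampling with error $1/3$ both have round complexity $\log^{\alpha-o(1)}n$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:sep} with $\Delta=\lfloor\log^\alpha n/\log\log n\rfloor$, and add a proper $(\Delta+1)$-coloring to the input. The lower bound is unaffected. Order the pinned nodes first and the other nodes by color. The exact sampler of Proposition~\ref{prop:easy}, run on the unpinned nodes, then takes $O(\Delta)$ rounds.
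\end{proof}

\begin{corollary}\label{cor:pad}
For every integer $t$ with $\log\log n\le t\le\sqrt n$, there is a local Gibbs distribution with alphabet size $\poly(n)$, on an $n$-node graph of maximum degree three, such that inference with multiplicative error $n^{-3}$ takes $O(t)$ rounds, while sampling with error $1/2$ takes
\[
\Omega\left(\frac{t\log n}{(\log\log n)^3}\right)\text{ rounds.}
\]
For $t=\lceil\log n\rceil$, the distribution has strong spatial mixing with exponential decay.
\end{corollary}
\begin{proof}
Take the instance of Theorem~\ref{thm:sep} with $n_0=\lceil n^{2/5}\rceil$ nodes and the largest allowed $\Delta$. Replace each node by a \emph{gadget}: a balanced binary tree with $\Delta$ leaves, each extended by a path of length $t$. Put equality constraints on all edges of a gadget. For each original edge $uv$, join two previously unused path ends in the gadgets of $u$ and $v$, and put $R_{uv}$ on the new edge. Add isolated nodes to reach $n$ nodes.

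Gadgets have diameter $O(t)$, and pinning a node amounts to pinning its whole gadget. So inference takes $O(t)$ rounds, with multiplicative error $n_0^{-8}\le n^{-3}$. For the same reason, strong spatial mixing holds with rate $\poly(n)\cdot n^{-\Omega(r/t)}$. This is exponential decay when $t=\lceil\log n\rceil$.

Given a $T$-local sampler for the new instance, merge the seeds of each gadget into one seed, and keep only the outputs at the roots of the trees. A path of length $T$ from a root uses at most $T/t$ edges between gadgets. We therefore obtain a $\lfloor T/t\rfloor$-local sampler for the original instance, with no larger error. Theorem~\ref{thm:sep} completes the proof.
\end{proof}

For comparison, \cite[Proposition~4.3]{FY} samples these distributions exactly in $O(t\log^2n)$ rounds.

\section{From Sampling to Sequential Local Computation}\label{sec:complete}

We now allow arbitrary finite alphabets. Assume that the IDs lie in $\{1,\ldots,N\}$, where $N=\poly(n)$ is known to all nodes and $N\ge3$. Set
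\[
\gamma=20\lceil\log N\rceil,\qquad\beta=N\gamma.
\]
Fix a generic system on the complete graph on $\{1,\ldots,N\}$, taking both $n$ and $\Delta$ in~\eqref{eq:param} to be $N$. Values then have $m\le18N^2\gamma\le360N^3$ bits. For a graph $G$ with these IDs, let $\mu_G$ be uniform on the solutions of the system restricted to $G$, and let $\mathfrak C$ be the class of all the $\mu_G$. Restriction preserves (G1) and (G2). So $\mathfrak C$ is a class of locally admissible, local Gibbs distributions, and it has one-round inference with multiplicative error $N^{-8}$.

\begin{theorem}\label{thm:complete}
For every function $f=f(N)\ge1$, the following are equivalent in the randomized \LOCAL{} model.
\begin{itemize}
\item[(a)] The distributions in $\mathfrak C$ can be sampled in $O(f)$ rounds with error $O(1/N)$.
\item[(b)] On every graph, an ordering of diameter $O(f)$ can be computed in $O(f)$ rounds with probability $1-O(1/N)$.
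\item[(c)] Every \SLOCAL{} algorithm with locality $r\ge1$ can be simulated in $O(rf)$ rounds with probability $1-O(1/N)$, on an ordering that is independent of its random bits.
\item[(d)] Every class of joint distributions over finite alphabets that has inference with error $N^{-2}$ in $t\ge1$ rounds can be sampled in $O(tf)$ rounds with error $O(1/N)$.
\end{itemize}
\end{theorem}

Here an ordering is output by giving the nodes distinct labels from an ordered set. The implications from (b) to (c) and from (c) to (d) are those of~\cite{GKM} and~\cite{FY}. The new step is the implication from (a) to (b).

\subsection{Approximate Sampling $\implies$ Low-Diameter Ordering}

\begin{proposition}\label{prop:order}
The seeds of any $T$-local sampler for $\mu_G$ with error $\delta$ determine an ordering of $G$ that has diameter at most $2T$ with probability at least $1-\delta-2N^{-3}$. If the sampler is a $T$-round \LOCAL{} algorithm, then this ordering can be computed in $O(T+1)$ rounds with the same success probability.

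In particular, the least $T$ for which $\mu_G$ has a $T$-local sampler with error at most $1/2$ satisfies
\[
D(G)/2\le T\le D(G).
\]
\end{proposition}
\begin{proof}
For nodes $v,z$, define
\[
\phi_v(z)\triangleq\min\{\beta,\ s_v(B_T(z))\}.
\]
Then $\phi_v(z)=0$ if $\dist(v,z)>2T$. For adjacent $u,v$, draw an arc $u\to v$ if
\[
\phi_u(z)\le\phi_v(z)+\gamma\qquad\text{for all }z\in V.
\]
An edge may receive both arcs.

Apply Lemma~\ref{lem:compare} to every edge and every pair of balls $S=B_T(z)$, $S'=B_T(z')$. The exceptional events have total probability at most $N^4\cdot12m2^{-\gamma}\le4320N^{-13}\le N^{-3}$. Assume that none occurs, and that the event in part~1 of Lemma~\ref{lem:basic} holds. This has probability at least $1-\delta-2N^{-3}$. The output is then a solution, and $\phi_v(v)=\beta$ for all $v$.

Every edge $uv$ receives an arc. Otherwise there would be $z,z'$ with
\[
\phi_u(z)>\phi_v(z)+\gamma\qquad\text{and}\qquad\phi_v(z')>\phi_u(z')+\gamma.
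\]
For $S=B_T(z)$ and $S'=B_T(z')$, these give $s_v(S)<\beta$ and $s_u(S')<\beta$. They also give $s_u(S)>s_v(S)+\gamma$ and $s_v(S')>s_u(S')+\gamma$. This excludes both alternatives of Lemma~\ref{lem:compare}, a contradiction.

Let $K_v$ be the set of nodes with a directed path to $v$, including $v$ itself. If $z\in K_v$, then following a simple directed path from $z$ gives
\[
\phi_v(z)\ge\phi_z(z)-(N-1)\gamma=\gamma>0.
\]
Hence $K_v\subseteq B_{2T}(v)$. Order the nodes by $|K_v|$, breaking ties by ID. For adjacent $u,v$, one of $K_u,K_v$ contains the other. So if $u$ precedes $v$, then $K_u\subseteq K_v$. An increasing path from $z$ to $v$ therefore has $z\in K_v$, and the ordering has diameter at most $2T$.

If the sampler is a \LOCAL{} algorithm, then $v$ knows $X_v$ as a function of the seeds in $B_T(v)$, and it can compute $\phi_v$ in $O(T+1)$ rounds. All directed paths to $v$ stay within $K_v\subseteq B_{2T}(v)$, so $v$ finds $K_v$ in $O(T+1)$ further rounds.

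For $\delta\le1/2$ the success probability is positive, and so $D(G)\le2T$. The upper bound on the least $T$ is part~3 of Proposition~\ref{prop:easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Proposition~\ref{prop:order} shows that (a) implies (b).

Assume (b), and compute an ordering of $G^r$ with fresh random bits. Run an \SLOCAL{} algorithm of locality $r$ in this order. The output of $v$ is determined by the initial states and labels within distance $r$ of the nodes that have an increasing path to $v$ in $G^r$. All of these lie within distance $O(rf)$ of $v$ in $G$. This gives (c).

Assume (c). Let each node in turn draw its value from the estimated marginal, conditioned on the values chosen so far. This is an \SLOCAL{} algorithm with locality $t$. For every ordering, a step-by-step coupling with the true conditional marginals shows that its error is at most $nN^{-2}\le1/N$. This gives (d).

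Finally, (a) is the case of (d) for the class $\mathfrak C$, with $t=1$.
\end{proof}

\subsection{The Overhead Is Superlogarithmic}

Proposition~\ref{prop:order} turns any lower bound on $D(G)$ into a lower bound for sampling. Every graph has $D(G)=O(\log^2n)$~\cite{GKM}, and the survey~\cite{Rozhon} records a gap of $\Omega(\log n/\log\log n)$ between sequential and distributed locality. We use the following geometric estimate and include a full proof. Its first step adapts the analysis of the Steiner point of nested convex bodies by Bubeck, Klartag, Lee, Li and Sellke~\cite{BKLLS}.

\begin{lemma}\label{lem:geom}
For large $k$, let $V$ consist of the points of $k^{-1/2}\mathbb Z^k$ with Euclidean norm at most $k^3+1$. Let $G_k$ join distinct points of $V$ at Euclidean distance at most $6$. Then $|V|\le k^{4k}$ and $D(G_k)=\Omega((k/\log k)^{3/2})$.
\end{lemma}

Take $k=\lfloor\log n/(4\log\log n)\rfloor$, add isolated nodes to reach $n$ nodes, and apply Proposition~\ref{prop:order}. We obtain the following.

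\begin{corollary}\label{cor:32}
For every large $n$, there is an $n$-node graph $G$ such that $\mu_G$ has one-round inference, while every $T$-local sampler for $\mu_G$ with error at most $1/2$ has $T=\Omega(\log^{3/2}n/(\log\log n)^3)$.
\end{corollary}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Each coordinate takes at most $k^4$ values, which bounds $|V|$. Fix an ordering of diameter $D\ge1$, and put $R=6D$. We may assume $R\le k^{3/2}$. Let $\mathbb B$ be the closed Euclidean ball of radius $k^3$ about the origin. Every point of $\mathbb B$ is within distance $1/2$ of $V$. We construct a map on $\mathbb B$ that stays near the identity, but that contracts volume if $R$ is small.

\paragraph{Centers of nested sets.}
Let $K_v$ be the set of starting points of increasing paths that end at $v$. It contains $v$ and lies within Euclidean distance $R$ of $v$. For $\xi$ uniform in $\{\pm1\}^k$, put
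\[
h_v(\xi)=\max_{z\in K_v}\langle\xi,z\rangle,\qquad w_v=\E[h_v(\xi)],\qquad a_v=\E[\xi\,h_v(\xi)].
\]
Since $0\le h_v(\xi)-\langle\xi,v\rangle\le R\sqrt k$, we have $0\le w_v\le R\sqrt k$. By the Cauchy--Schwarz inequality, also $|a_v-v|\le R\sqrt k$.

If $u$ is adjacent to $v$ and precedes it, then $K_u\subseteq K_v$, and so $0\le h_v-h_u\le2R\sqrt k\le2k^2$. Put $A=4\sqrt{\ln k}$. For any unit vector $y$, Hoeffding's inequality gives $\Pr[\langle\xi,y\rangle>A]\le k^{-8}$. Therefore $\langle a_v-a_u,y\rangle\le A(w_v-w_u)+2k^{5/2}k^{-8}$. It follows that
\begin{equation}\label{eq:steiner}
|a_u-a_v|\le A|w_u-w_v|+k^{-5}\qquad\text{whenever }|u-v|\le6.
\end{equation}

\paragraph{Interpolation.}
Put $W=2R\sqrt k$ and $\ell=\lceil8\log k\rceil$. Bisect $[0,W)$ repeatedly to form a binary tree of intervals of depth $\ell$. For an interval $I$ in the tree, let
\[
V_I=\{v\in V:w_v\in I\},\qquad d_I(x)=\min\{2,\dist(x,V_I)\},
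\]
where $\dist$ is now Euclidean distance. If $I$ has children $I_0,I_1$, then $d_I=\min\{d_{I_0},d_{I_1}\}$. Let $\chi_I$ be the function $\frac12+2\ell(d_{I_1}-d_{I_0})$, truncated to $[0,1]$. It is $4\ell$-Lipschitz. Define weights on $\mathbb B$ by
\[
p_{[0,W)}=1,\qquad p_{I_0}=p_I\chi_I,\qquad p_{I_1}=p_I(1-\chi_I).
\]
The weights at each depth sum to one. Passing to a child of positive weight increases $d_I(x)$ by at most $1/(4\ell)$. Hence $p_I(x)>0$ implies $\dist(x,V_I)\le3/4$.

Put $\eta=k^{-4}$. For a leaf $L$ and a point $x$ with $\dist(x,V_L)<1$, define $F_L(x)\in\mathbb R^k$ by
\[
F_L(x)_i=\min\left\{(a_v)_i+\eta|x-v|:\ v\in V_L,\ |x-v|\le3\right\}.
\]
A leaf has length at most $2k^{-6}$. By~\eqref{eq:steiner}, the vectors $a_v$ in this minimum are within $\eta$ of one another. So every minimizer has $|x-v|<2$, and it remains a candidate when $x$ moves by at most one. Thus each coordinate of $F_L$ is locally $\eta$-Lipschitz. Moreover,
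\begin{equation}\label{eq:leaf}
|F_L(x)-a_v|\le\eta\sqrt k\qquad\text{for all }v\in V_L\text{ with }|x-v|<1.
\end{equation}
The map $F=\sum_Lp_LF_L$, with terms of weight zero omitted, is therefore Lipschitz on $\mathbb B$. It satisfies $|F(x)-x|\le k^2+2$.

\paragraph{The Jacobian.}
When $p_I(x)>0$, let $F_I(x)$ be the average of $F_L(x)$ over the leaves $L$ below $I$, with weights $p_L(x)/p_I(x)$. Almost everywhere, all the functions above are differentiable where they are defined, and $\nabla\chi_I=0$ wherever $\chi_I\in\{0,1\}$. The product rule gives the Jacobian matrix
\begin{equation}\label{eq:jac}
F'=\sum_Ip_I\,(F_{I_0}-F_{I_1})(\nabla\chi_I)^{\mathsf T}+\sum_Lp_LF_L'.
\end{equation}
Here the first sum is over internal intervals with $p_I>0$ and $0<\chi_I<1$. For these, \eqref{eq:steiner} and~\eqref{eq:leaf} give $|F_{I_0}-F_{I_1}|\le A|I|+k^{-3}$.

Recall that the nuclear norm of a matrix is the sum of its singular values. Depth $i$ contributes at most $2^i$ rank-one terms to~\eqref{eq:jac}, of total nuclear norm at most $4\ell(AW2^{-i}+k^{-3})$. The last sum has nuclear norm at most $k\eta=k^{-3}$. So whenever $2^i\le k$, the matrix $F'$ is the sum of a matrix of rank at most $2^i-1$ and a matrix of nuclear norm at most
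\[
8\ell AW2^{-i}+(4\ell^2+1)k^{-3}\le9\ell AW2^{-i}.
\]
For $1\le j\le k$, choose $i$ with $j/4<2^i\le(j+1)/2$. The $j$-th largest singular value of $F'$ is then at most
\[
\frac{9\ell AW2^{-i}}{j-2^i+1}\le\frac{72\ell AW}{j^2}.
\]
Using $k!\ge(k/\e)^k$, we conclude that $|\det F'|\le(72\e^2\ell AW/k^2)^k$ almost everywhere.

On the other hand, for $|y|\le k^3/2$ the map $x\mapsto x-F(x)+y$ sends $\mathbb B$ into itself. By Brouwer's theorem it has a fixed point, so $y\in F(\mathbb B)$. The area formula now gives
\[
2^{-k}\,\mathrm{vol}(\mathbb B)\le\mathrm{vol}(F(\mathbb B))\le\int_{\mathbb B}|\det F'|.
\]
Hence $W\ge k^2/(144\e^2\ell A)$. Since $W=12D\sqrt k$ and $\ell A=O(\log^{3/2}k)$, the lemma follows.
\end{proof}

\section{Conclusion}

In the \LOCAL{} model, sampling and counting differ by a polylogarithmic factor that cannot be removed. Spatial mixing accounts for the cost of inference. A sampler may also have to decide which end of each edge adapts to the other, and for generic constraints over large alphabets this is as hard as scheduling an arbitrary greedy algorithm.

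Three problems remain open. The first is the exponent of the overhead for arbitrary finite alphabets, which lies between $3/2$ and $2$. By Theorem~\ref{thm:complete}, this is now purely a question about orderings. The second is whether overhead $O(\log n)$ suffices for polynomial alphabets, which would make Theorem~\ref{thm:sep} nearly tight. Generic systems cannot give a larger lower bound there, since their degree is $O(\log q)$. The third is whether sampling and inference can be separated over an alphabet of constant size. Writing our values in binary does not suffice, because inference must then also work when only some bits of a value are pinned.

\end{document}
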